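# A Sharp Speed Limit for the Relaxation of a BEC in an Optical Lattice, and Its Switching Under a PT-Symmetric Environment

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations show that an optical lattice damps the dipole oscillation of a harmonically trapped Bose–Einstein condensate (BEC), and that PT-symmetric gain and loss can move the cloud abruptly. We analyze both effects rigorously for a lattice of depth $V_0$ and a large initial displacement $R$. Without gain and loss, and for every fixed interaction strength, the cloud spreads along its orbit with angular speed at most $1/T$, where $T=\sqrt\pi R^{3/2}/V_0$. Its energy distribution stays frozen for all times $o(R^2)$, so relaxation on the scale $T$ is not thermalization. For the ideal gas we derive the exact damping law, which attains the speed limit and does not depend on the gain and loss. When PT symmetry is broken, the ideal gas jumps to the most amplified modes at time $R^2/4\gamma+O(\ln R)$, where $\gamma$ is their growth rate.

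## I. Introduction

A condensate displaced in a harmonic trap oscillates forever, so any damping must come from a departure from that trap. Akram, Hussain, Nouman and Hussain [1] simulated the Gross–Pitaevskii equation (GPE) with an added optical lattice. They saw the mean position decay and the kinetic and potential energies equalize, and read this as thermalization. A larger displacement delayed the decay, which their variational and Ehrenfest approximations did not reproduce. With a PT-symmetric potential [2] they also saw a sudden switch to the trap center.

Similar relaxation was found numerically in disordered traps [3]. In the tight-binding regime, the dephasing of an ideal gas was analyzed in [4,5], and its suppression by interactions in [6]. Slow thermalization of the trapped one-dimensional GPE has been studied numerically [7,8]. Recent work treats dipole oscillations with a linear gain profile [9] and wave-packet jumps in non-Hermitian lattices [10]. We know of no earlier proof of a bound on the relaxation time of the interacting problem of [1].

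In this paper we prove such a bound, with the optimal exponent and constant. For every interaction strength, the dipole amplitude at time $\tau T$, $\tau<\pi$, is at least $R\cos\tau-o(R)$ (Theorem 2). The atoms meanwhile remain on their initial energy shell (Theorem 1). For the ideal gas with gain and loss we obtain the exact damping law (Theorem 3) and the switching time (Theorem 4).

Several ingredients have known origins. Averaging over a periodic flow goes back to Weinstein [11]. The quartic correction in Lemma 2 is a phase-space version of the modified energies of [12]. Eigenvalue asymptotics for real periodic perturbations of the oscillator are due to [13,14]; the remainder $O(n^{-1/2}\ln n)$ of [14] is too large to resolve the $n^{-3/4}$ spacing correction needed here. The basis part of Lemma 4 follows the Schur-test method of Mityagin and Siegl [15].

Section II sets up the model and three methods. Section III gives the dynamics without and with the PT-symmetric potential. Section IV states the scope of the results.

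## II. Theoretical Models

We use the dimensionless GPE of [1],

$$
i\partial_t\psi=\big(H_0+V+iW+g|\psi|^2\big)\psi,\qquad \psi(x,0)=\psi_0(x)=\phi(x-R), \tag{1}
$$

with $H_0=(p^2+x^2)/2$, $V=V_0\cos^2x$ and $W=W_0\sin x$. The profile $\phi$ is a normalized Schwartz function with $|\phi(y)|\le Ce^{-cy^2}$, such as the ground state of the trap. The quantities $V_0>0$, $W_0,g\in\mathbb R$ and $\phi$ are fixed, and $R\to\infty$. Constants never depend on $R$ or $t$. We set

$$
T=\sqrt\pi\,R^{3/2}/V_0 .
$$

Let $\Pi_z$ project on the coherent state at $z=(x,p)$, and write $\zeta=z/R=re^{i\theta}$ with $|\theta|\le\pi$. The rescaled Husimi distribution of a unit vector $v$ is the probability measure

$$
\int f\,d\mu_v=\frac1{2\pi}\int f(z/R)\,\langle v,\Pi_zv\rangle\,dz .
$$

Let $u(t)=e^{itH_0}\psi(t)$ be the state in the rotating frame, and let $\mu_t$ be the distribution of $u/\|u\|$. Initially $\int|\zeta-1|^2d\mu_0=O(R^{-2})$. With $D_j(t)=\int\zeta^jd\mu_t$, the two diagnostics of [1] are

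$$
\langle x\rangle=R\,\mathrm{Re}\,(e^{-it}D_1),\qquad
\tfrac12\langle x^2\rangle-\tfrac12\langle p^2\rangle=\tfrac12R^2\,\mathrm{Re}\,(e^{-2it}D_2). \tag{2}
$$

Also $\int|\zeta|^2d\mu_t=(2\langle H_0\rangle+1)/R^2$.

### A. Phase-space method

Let Op denote Weyl quantization, and put $F_f=\mathrm{Op}(f(z/R))$. Define

$$
X_t=e^{itH_0}xe^{-itH_0}=x\cos t+p\sin t,\qquad e_t=(-\sin t,\cos t).
$$

A symbol is called $O(\epsilon)$ if it and each of its derivatives are uniformly $O(\epsilon)$. We use three standard facts [16, Ch. 4].

**(W1)** An $O(\epsilon)$ symbol gives an operator of norm $O(\epsilon)$. Under composition, weights $(1+|z|)^m$ in such bounds multiply.

**(W2)** If $f_1,f_2,f$ have bounded derivatives of all orders, then $F_{f_1}F_{f_2}=F_{f_1f_2}+O(R^{-2})$ and $\langle v,F_fv\rangle=\int f\,d\mu_v+O(R^{-2})$.

**(W3)** The products $e^{ikX_t}\mathrm{Op}(c)$ and $\mathrm{Op}(c)e^{ikX_t}$ have symbols $e^{ikX_t}c(z\mp ke_t/2)$, respectively.

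We also use van der Corput's lemma and stationary phase [17, Ch. VIII].

**Lemma 1.** *For unit vectors $v$, and uniformly for $b$ in bounded subsets of $C_c^\infty(\mathbb R^2\setminus\{0\})$,*

$$
\big|\langle v,\mathrm{Op}\big(b(z/R)e^{\pm2i|z|}\big)v\rangle\big|\le\int|b|\,d\mu_v+O(R^{-1}).
$$

*Proof.* By taking adjoints it suffices to treat the upper sign. For $z$ with polar angle $\theta$, let $S_z=e^{iX_\theta}$, which translates phase space by $e_\theta$. The symbol of $\Pi_z$ is $w\mapsto 2e^{-|w-z|^2}$. By (W3), the operator $Y=(2\pi)^{-1}\int b(z/R)S_z\Pi_zS_z\,dz$ has symbol

$$
\frac1\pi\int e^{-|y|^2}\,b\Big(\frac{w+y}R\Big)\exp\Big(2i\,\frac{w\cdot(w+y)}{|w+y|}\Big)dy .
$$

For small $c$, the region $|y|>cR$ is exponentially negligible. Elsewhere on the support, $w\cdot(w+y)/|w+y|-|w|$ and its $w$-derivatives are $O(|y|^2/R)$. The symbol of $Y$ is therefore $b(w/R)e^{2i|w|}+O(R^{-1})$.

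By Cauchy–Schwarz,

$$
2|\langle v,S_z\Pi_zS_zv\rangle|\le\langle v,\Pi_{z+e_\theta}v\rangle+\langle v,\Pi_{z-e_\theta}v\rangle .
$$

The maps $z\mapsto z\pm e_\theta$ add $1$ to $|z|^2$ and shift $\theta$ by a function of $|z|$, so they are injective and preserve area. They change $|b(z/R)|$ by $O(R^{-1})$. Integration in $z$ gives the claim. ∎

### B. Ehrenfest method

In this subsection $W_0=0$. The solution is global, stays in the Schwartz class, and conserves mass and energy [18]. Since $\|\psi\|_4^4\le\|\psi'\|$, energy conservation gives

$$
\langle H_0\rangle=R^2/2+O(R),\qquad \|\psi\|_4^4\le CR. \tag{3}
$$

On a short time interval $I$, the Strichartz estimate for $H_0$ [18] gives

$$
\|\psi\|_{L^6(I\times\mathbb R)}\le C\big(1+V_0|I|+|g||I|^{1/2}\|\psi\|^3_{L^6(I\times\mathbb R)}\big).
$$

A continuity argument closes this bound on intervals whose length depends only on $g$ and $V_0$. Since $\|\dot u\|\le V_0+|g|\|\psi\|_6^3$,

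$$
\sup_{t_0}\int_{t_0}^{t_0+2\pi}\big(\|\psi\|_6^6+\|\dot u\|^2\big)dt\le C. \tag{4}
$$

The next lemma shows that the interaction, although not small, almost drops out of the motion of all macroscopic observables.

**Lemma 2.** *Let $f\in C_c^\infty(\mathbb R^2)$ be real. Put $\beta_t=e_t\cdot\nabla f$ and $A(t)=\mathrm{Op}\big(e^{2iX_t}\beta_t(z/R)\big)$. For $t_1\le t_2$,*

$$
\int f\,d\mu_{t_2}-\int f\,d\mu_{t_1}
=\frac{V_0}{R}\,\mathrm{Im}\int_{t_1}^{t_2}\langle u,Au\rangle\,dt+O\Big(\frac1R+\frac{t_2-t_1}{R^2}\Big). \tag{5}
$$

*Proof.* By (W2) it suffices to study $\langle u,F_fu\rangle$. The lattice contributes $\langle u,i[V(X_t),F_f]u\rangle$ to its derivative. By (W3), this commutator has symbol $V_0R^{-1}\sin(2X_t)\beta_t(z/R)+O(R^{-3})$, which gives the main term.

To treat the interaction, write $F_f=\int\hat f(\xi)e^{i\xi\cdot z/R}d\xi$. For each $\xi$,

$$
\langle u,e^{i\xi\cdot z/R}u\rangle=\int e^{ikx}\,\bar\psi_-\psi_+\,dx,\qquad \psi_\pm=\psi(x\pm l/2),
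$$

where $(k,l)$ starts at $\xi/R$ and obeys $\dot k=l$, $\dot l=-k$. The interaction contributes $igN$ to the derivative, with

$$
N=\int e^{ikx}\,\bar\psi_-\psi_+\big(|\psi_-|^2-|\psi_+|^2\big)dx .
$$

We show that $N$ is nearly a total derivative. Define

$$
Q(\sigma,\omega)=\int e^{ikx}\psi(y_1)\bar\psi(y_2)\psi(y_3)\bar\psi(y_4)\,dx,
$$

$$
y_{1,3}=x+\tfrac14\big(l\pm(\sigma+\omega)\big),\qquad y_{2,4}=x-\tfrac14\big(l\pm(\sigma-\omega)\big).
$$

Then $|Q|\le\|\psi\|_4^4$ and $Q(-\sigma,-\omega)=Q(\sigma,\omega)$. Shifting $x$ gives

$$
N=e^{ikl/4}Q(l,l)-e^{-ikl/4}Q(l,-l). \tag{6}
$$

In the variables $(x,l,\sigma,\omega)$,

$$
\tfrac12\big(\partial_{y_1}^2-\partial_{y_2}^2+\partial_{y_3}^2-\partial_{y_4}^2\big)=\partial_x\partial_l+4\partial_\sigma\partial_\omega,
\qquad
\tfrac12\big(y_1^2-y_2^2+y_3^2-y_4^2\big)=xl+\tfrac14\sigma\omega .
$$

At fixed $(k,l)$, Eq. (1) therefore yields

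$$
\partial_tQ=k\partial_lQ-l\partial_kQ+4i\partial_\sigma\partial_\omega Q-\tfrac i4\sigma\omega Q+\mathcal E,
$$

where $|\mathcal E|\le4V_0\|\psi\|_4^4+4|g|\|\psi\|_6^6$ by Hölder's inequality. The rotation of $(k,l)$ cancels the first two terms exactly.

Set $\mathcal C=\int_{-l}^l\int_{-l}^lQ\,d\sigma\,d\omega$. The term $4i\partial_\sigma\partial_\omega Q$ integrates to $8i[Q(l,l)-Q(l,-l)]$. The moving boundary contributes at most $8|kl|\|\psi\|_4^4$. Using (6) and $\|\psi\|_4^4\le1+\|\psi\|_6^6$, we obtain

$$
|\dot{\mathcal C}-8iN|\le CR^{-2}(1+|\xi|)^4\big(1+\|\psi\|_6^6\big).
$$

By (3), $|\mathcal C|\le4l^2\|\psi\|_4^4\le C|\xi|^2/R$. Integrate in $t$ using (4), and then in $\xi$ against the rapidly decaying $\hat f$. ∎

Since $A(t)$ is bounded, (5) shows that $\int f\,d\mu_t$ changes by $O(R^{-1})$ over one period. By uniform approximation,

$$
\sup_{|t-t_0|\le2\pi}\Big|\int f\,d\mu_t-\int f\,d\mu_{t_0}\Big|=o(1), \tag{7}
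$$

uniformly in $t_0$ and in $f$ from any bounded equicontinuous family with a common compact support.

The lattice acts effectively only while an atom passes a turning point. This gives the key estimate.

**Lemma 3.** *Let $f\in C_c^\infty(\mathbb R^2\setminus\{0\})$ be real and let $\varepsilon>0$. For large $R$ and all $t_1\le t_2$,*

$$
\Big|\int f\,d\mu_{t_2}-\int f\,d\mu_{t_1}\Big|
\le\frac1T\int_{t_1}^{t_2}\Big(\int r^{-3/2}|\partial_\theta f|\,d\mu_t+\varepsilon\Big)dt+\frac CR . \tag{8}
$$

*Proof.* Fix a small $\Delta>0$ and a function $0\le\varrho\in C_c^\infty(-\Delta,\Delta)$ with integral one. The function $K(s)=\mathbf 1_{s>0}-\int_{-\infty}^s\varrho$ is supported in $[-\Delta,\Delta]$ and has total variation 2. Define the time convolutions $Z=\varrho*A$ and $B=K*A$. Then $\dot B=A-Z$, so

$$
\langle u,Au\rangle=\langle u,Zu\rangle+\frac d{dt}\langle u,Bu\rangle-\langle\dot u,Bu\rangle-\langle B^*u,\dot u\rangle . \tag{9}
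$$

The symbols of $Z(t)$ and $B(t)$ are $s$-integrals of $e^{2iRr\cos(s-\theta)}\beta_s(\zeta)$ against $\varrho(t-s)$ and $K(t-s)$. Their $z$-derivatives are integrals of the same type.

*The terms with $B$.* Van der Corput's lemma and (W1) give $\|B(t)\|\le CR^{-1/2}$, with $C$ independent of $\Delta$.

Choose a cutoff $\chi_t=\chi^{(0)}(r)\chi^{(1)}(\theta-t)\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with values in $[0,1]$. Let it equal one on the part of $\operatorname{supp}f$ where $\operatorname{dist}(\theta-t,\pi\mathbb Z)\le2\Delta$, and vanish where this distance exceeds $3\Delta$. By (W2) and (W3), both $A(s)F_{1-\chi_t}$ and $F_{1-\chi_t}A(s)$ equal

$$
\mathrm{Op}\big(e^{2iX_s}[\beta_s(1-\chi_t)](z/R)\big)+O_\Delta(R^{-1}).
$$

On the support of this symbol, $|\sin(s-\theta)|\ge\sin\Delta$ for $|s-t|\le\Delta$. One integration by parts in $s$ then shows that $BF_{1-\chi_t}$ and $F_{1-\chi_t}B$ are $O_\Delta(R^{-1})$. Hence

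$$
\|Bu\|+\|B^*u\|\le CR^{-1/2}\|F_{\chi_t}u\|+O_\Delta(R^{-1}).
$$

By (W2) and (7), the integral of $\|F_{\chi_t}u(t)\|^2$ over one period is at most $12\Delta+o(1)$. With (4), the last two terms of (9) contribute at most $C\Delta^{1/2}R^{-1/2}$ per period for large $R$.

*The term with $Z$.* The stationary points are $s\equiv\theta \pmod\pi$, where $|\beta_s|=|\partial_\theta f|/r$. Stationary phase gives the symbol of $Z(t)$ as

$$
R^{-1/2}\big(b_+(t,\zeta)e^{2i|z|}+b_-(t,\zeta)e^{-2i|z|}\big)+O_\Delta(R^{-1}),
$$

with smooth amplitudes satisfying

$$
|b_+|+|b_-|=\sqrt\pi\,r^{-3/2}|\partial_\theta f|\sum_{j\in\mathbb Z}\varrho(t-\theta-j\pi).
$$

The remainder bound holds for derivatives too. Up to $O(R^{-1})$, a $z$-derivative inserts the factor $2i(\cos s,\sin s)$, which equals $\pm2i\nabla|z|$ at the stationary points.

Lemma 1 and (7) now give

$$
\int_{t_0}^{t_0+2\pi}|\langle u,Zu\rangle|\,dt\le R^{-1/2}\Big(2\sqrt\pi\int r^{-3/2}|\partial_\theta f|\,d\mu_{t_0}+o(1)\Big).
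$$

Insert these estimates in (5) and sum over periods. The total derivative in (9) and the last incomplete period contribute $O(R^{-1})$. The main term has the rate $(V_0/R)\cdot2\sqrt\pi R^{-1/2}/2\pi=1/T$. By (7) we may replace $\mu_{t_0}$ by $\mu_t$ within each period. All other errors are at most $(C\Delta^{1/2}+o(1))(t_2-t_1)/T$. Choose $\Delta$ small and then $R$ large. ∎

### C. Spectral method

In this subsection $g=0$ and $W_0$ is arbitrary. Write

$$
H=H_0+V_0/2+G,\qquad G=\tfrac12V_0\cos2x+iW_0\sin x .
$$

Let $h_n$ be the Hermite functions, $\lambda_n=n+(1+V_0)/2$, and $a=(x+ip)/\sqrt2$. Both $H$ and $e^{-itH}$ are symmetric for the bilinear form $(v,w)=\int vw\,dx$.

**Lemma 4.** *For some $n_0$ there is an invariant decomposition $L^2=\mathcal H_-\oplus\mathcal H_+$, orthogonal for the bilinear form, with $\dim\mathcal H_-=n_0$. The space $\mathcal H_+$ has a Riesz basis of eigenfunctions $\varphi_n$, $n\ge n_0$, with real eigenvalues $E_n$. The map $h_n\mapsto\varphi_n-h_n$, restricted to $n\ge n_1$, tends to zero in operator norm as $n_1\to\infty$. Moreover,*

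$$
E_{n+1}-E_n=1-\frac{V_0}{\sqrt\pi\,(2n)^{3/4}}\Big[\sin\Big(2\sqrt{2n}-\frac\pi4\Big)+o(1)\Big]. \tag{10}
$$

*Proof.* We first show that, for $k=\pm1,\pm2$,

$$
|(h_m,e^{ikx}h_n)|\le C\big(1+\max(m,n)\big)^{-1/6}. \tag{11}
$$

This matrix element equals that of $L=(2\pi)^{-1}\int_0^{2\pi}e^{i(n-m)t}e^{ikX_t}dt$. At every $t$, the second or third $t$-derivative of the phase has size at least $c|z|$. By van der Corput's lemma, the symbol of $L$ and its derivatives are $O((1+|z|)^{-1/3})$, uniformly in $n-m$. By (W1), $(L^*L)^3H_0$ is uniformly bounded. Jensen's inequality gives

$$
\|Lh_n\|^6\le\langle h_n,(L^*L)^3h_n\rangle\le C/(1+n).
$$

Symmetry in $m,n$ proves (11).

For large $n$ we seek $\varphi_n=h_n+\sum_{m\ne n}s_{mn}h_m$. The eigenvalue equation reads

$$
E_n=\lambda_n+(h_n,G\varphi_n),\qquad s_{mn}=\frac{(h_m,G\varphi_n)}{E_n-\lambda_m}.
$$

Put $\epsilon_n=n^{-1/6}\ln n$, so that $\sum_{m\ne n}(1+m)^{-1/6}/|m-n|\le C\epsilon_n$. By (11), these equations define a contraction of the ball $\sum_m|s_{mn}|\le1$. Its fixed point satisfies

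$$
|E_n-\lambda_n|\le Cn^{-1/6},\qquad |s_{mn}|\le\frac{C(1+m)^{-1/6}}{|m-n|},\qquad\sum_m|s_{mn}|\le C\epsilon_n. \tag{12}
$$

The Schur test with weights $(1+m)^{-1/2}$ bounds the norm of $(s_{mn})_{n\ge n_1}$ by $C\epsilon_{n_1}^{1/2}$. For large $n_0$, the $\varphi_n$ thus form a Riesz basis of a closed subspace $\mathcal H_+$ of codimension $n_0$.

We have $(\varphi_m,\varphi_n)=0$ for $m\ne n$, and $(\varphi_n,\varphi_n)\to1$. So the annihilator $\mathcal H_-$ of $\mathcal H_+$ is an invariant complement of dimension $n_0$. By PT symmetry, $\bar E_n$ is also an eigenvalue. For large $n$, the only eigenvalue within $1/4$ of $\lambda_n$ is $E_n$, so $E_n$ is real. We increase $n_0$ accordingly.

The identity $[H,a]=-a-G'/\sqrt2$ gives

$$
(E_{n+1}-E_n-1)\,(\varphi_n,a\varphi_{n+1})=(\varphi_n,G'\varphi_{n+1})/\sqrt2 .
$$

By (12), $\|a(\varphi_{n+1}-h_{n+1})\|\le Cn^{1/3}$, so $(\varphi_n,a\varphi_{n+1})=\sqrt n\,(1+o(1))$. By (11) and (12),

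$$
(\varphi_n,G'\varphi_{n+1})=(h_n,G'h_{n+1})+O(\epsilon_n^2),\qquad \epsilon_n^2=o(n^{-1/4}).
$$

The term $iW_0\cos x$ of $G'$ drops out by parity. The remaining term is $-V_0\sin 2x$, and

$$
(h_n,\sin(2x)\,h_{n+1})=\sqrt{\frac2{n+1}}\,\frac{L_n^{(1)}(2)}{e}
=\frac{\sin(2\sqrt{2n}-\pi/4)}{\sqrt\pi\,(2n)^{1/4}}+O(n^{-3/4}).
$$

The last step is Fejér's asymptotic formula for Laguerre polynomials [19, Thm. 8.22.1]. This proves (10). ∎

**Lemma 5.** *An eigenfunction with eigenvalue $E$ equals $c\,x^\nu e^{-x^2/2}(1+O(1/x))$ as $x\to+\infty$, where $c\ne0$ and $\nu=E-(1+V_0)/2$. Every element of $\mathcal H_-$ is $O(x^Ce^{-x^2/2})$ as $x\to+\infty$.*

*Proof.* The equation is $\varphi''=(x^2+2G-2\nu-1)\varphi$. Put

$$
\varphi^0(x)=x^\nu\exp\Big(-\frac{x^2}2+\int_x^\infty\frac{G(y)}y\,dy\Big).
$$

The integral is $O(1/x)$ because $G$ has zero mean. Differentiation gives $(\varphi^0)''=(x^2+2G-2\nu-1-d)\varphi^0$ with $d(x)=O(1/x)$. Hence $\varphi_E=\varphi^0\eta$ is a solution if

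$$
\eta(x)=1+\int_x^\infty\Big(\int_x^s(\varphi^0)^{-2}\Big)\varphi^0(s)^2\,d(s)\,\eta(s)\,ds .
$$

The kernel is $O(s^{-2})$. Iteration gives $\eta=1+O(1/x)$, analytically and locally uniformly in $E$. A second solution, $\varphi_E\int^x\varphi_E^{-2}$, is not square integrable. This proves the first claim.

By induction along a Jordan chain, each generalized eigenfunction is, for large $x$, a combination of the derivatives $\partial_E^j\varphi_E$. Cauchy's estimate in $E$ gives the second claim. ∎

## III. BEC dynamics

### A. Without PT-symmetric potential

Here $W_0=0$, and $g$ has any size and either sign.

#### 1. Density dynamics

**Theorem 1.** *For every $\delta>0$ there is $C$ such that, for all $t\ge0$,*

$$
\mu_t\{|r-1|>\delta\}\le C\big(R^{-1}+tR^{-2}\big).
$$

*Proof.* Take $f=\chi(r^2/2)$ with $0\le f\le1$, equal to one near $r=1$ and supported in $|r-1|<\delta$. Since $\partial_tX_t=e_t\cdot z$,

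$$
A(t)=\frac{1}{2iR}\,\frac{d}{dt}\,\mathrm{Op}\Big(e^{2iX_t}\chi'\big(|z|^2/2R^2\big)\Big).
$$

The differentiated operator is uniformly bounded. Integration by parts and (4) give $\int_0^t\langle u,Au\rangle\,dt'=O((1+t)/R)$. Now apply (5), with $\int f\,d\mu_0=1-O(R^{-2})$. ∎

A thermal state has occupations that decrease with energy. Its Husimi density decreases radially, so it gives the ring $|r-1|\le\delta$ a weight below $4\delta$. Theorem 1 therefore excludes thermalization at all times $o(R^2)$. It also shows that a vanishing mean position at such times cannot mean that the atoms have collected at the trap minimum.

#### 2. The mean position versus initial energy

**Theorem 2 (speed limit).** *For $0<\tau<\pi$ and every $\delta>0$,*

$$
\mu_{\tau T}\{|\theta|>\tau+\delta\}\longrightarrow0 .
$$

*Consequently,*

$$
\liminf_{R\to\infty}\mathrm{Re}\,D_1(\tau T)\ge\cos\tau\quad(\tau<\pi),\qquad
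\liminf_{R\to\infty}\mathrm{Re}\,D_2(\tau T)\ge\cos2\tau\quad(\tau<\pi/2). \tag{13}
$$

*Proof.* Since $T=o(R^2)$, Theorem 1 lets us remove a radial cutoff and the factor $r^{-3/2}$ in Lemma 3. For every smooth periodic $f(\theta)$ and $0\le s'\le s''\le\tau$, this gives

$$
\Big|\int f\,d\mu_{s''T}-\int f\,d\mu_{s'T}\Big|\le\int_{s'}^{s''}\!\!\int|\partial_\theta f|\,d\mu_{sT}\,ds+o(1). \tag{14}
$$

We may assume $\tau+\delta<\pi$. Let $\chi$ be smooth and nondecreasing, zero below $\delta/2$ and one above $\delta$. For $0\le s\le\tau$ put $f_s=\chi(|\theta|-s)$. Both $f_s$ and $|\partial_\theta f_s|$ are smooth and periodic, and $\partial_sf_s=-|\partial_\theta f_s|$.

Divide $[0,\tau]$ into $J$ equal steps with endpoints $s_i$, and set $M_i=\int f_{s_i}d\mu_{s_iT}$. Taylor's formula in $s$ and (14) give

$$
M_{i+1}-M_i\le\int_{s_i}^{s_{i+1}}\Big[\int|\partial_\theta f_{s_i}|\,d\mu_{sT}-\int|\partial_\theta f_{s_i}|\,d\mu_{s_{i+1}T}\Big]ds+\frac C{J^2}+o(1).
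$$

Applying (14) to $|\partial_\theta f_{s_i}|$ bounds the bracket by $C/J+o(1)$. Since $M_0\to0$, summation gives $\limsup_{R\to\infty} M_J\le C/J$. The quantity $M_J=\int f_\tau\,d\mu_{\tau T}$ does not depend on $J$, so it tends to zero. This is the first claim.

By (3), $\int|\zeta|^2d\mu_t\to1$. Together with Theorem 1, this shows that the region away from the unit circle contributes $o(1)$ to $D_1$ and $D_2$. The bounds (13) follow. ∎

By (2), up to a factor $1+o(1)$, the dipole oscillation cannot vanish before $\pi T/2$. The exchange of kinetic and potential energy cannot stop before $\pi T/4$. Both times grow as the $3/4$ power of the initial potential energy, whatever the interaction strength.

### B. With PT-symmetric environment

Here $g=0$ and $W_0$ is arbitrary. By Lemma 4, only finitely many eigenvalues are nonreal, so $\gamma=\max\mathrm{Im}\,E\ge0$ is well defined.

#### 1. The temporal density

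**Theorem 3 (exact damping law).** *Fix $\tau>0$. Then $\|\psi(\tau T)\|\to1$. For every bounded continuous $f$, and also for $f=\zeta$ and $f=\zeta^2$,*

$$
\int f\,d\mu_{\tau T}=\int|\phi(q)|^2\,f\big(e^{i\tau\sin(2R+2q-\pi/4)}\big)\,dq+o(1). \tag{15}
$$

*For the ground state $\phi=\pi^{-1/4}e^{-x^2/2}$ and $j=1,2$, this gives*

$$
D_j(\tau T)=\sum_{m\in\mathbb Z}J_m(j\tau)\,e^{-m^2}e^{im(2R-\pi/4)}+o(1). \tag{16}
$$

*Proof.* Split $\psi(t)$ into its components $\psi^\pm(t)\in\mathcal H_\pm$. Write $\psi_0=\sum c_nh_n$; each fixed $c_n$ tends to zero as $R\to\infty$. By Lemma 4,

$$
\psi^+(0)=\sum_{n\ge n_0}c_n\varphi_n+o(1),
$$

and $e^{-itH}$ is uniformly bounded on $\mathcal H_+$. Put $E_n=\lambda_n$ for $n<n_0$. Uniformly in $t$,

$$
\psi^+(t)=\tilde\psi(t)+o(1),\qquad\tilde\psi(t)=\sum_nc_ne^{-iE_nt}h_n,\qquad\|H_0\psi^+(t)\|\le CR^2. \tag{17}
$$

The last bound holds because $H\psi^+(t)=e^{-itH}H\psi^+(0)$.

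The component $\psi^-(0)$ is determined by the numbers $(v,\psi_0)$, with $v$ in a fixed basis of $\mathcal H_-$. By Lemma 5 and the decay of $\phi$, these are $O(e^{-cR^2})$. Thus $\psi^-(t)=O(e^{-cR^2+Ct})$ in any norm on $\mathcal H_-$, which is negligible at $t=\tau T$. With (17), we may replace $\psi$ by $\tilde\psi$ in (15).

For each $j\ge1$ we have $(\sqrt2\,a/R)^j\psi_0=\psi_0+O(R^{-1})$. Therefore

$$
e^{ijt}\big\langle\tilde\psi,(\sqrt2\,a/R)^j\tilde\psi\big\rangle=\sum_n|c_n|^2e^{-it(E_{n+j}-E_n-j)}+o(1). \tag{18}
$$

The law of $(H_0-R^2/2)/R$ in the state $\psi_0$ is that of $x+H_0/R$ in the state $\phi$. This operator converges to $x$ on the Schwartz space, hence in the strong resolvent sense. So under the weights $|c_n|^2$, the variable $\sqrt{2n}-R$ converges in law to $|\phi(q)|^2dq$. By (10), the right side of (18) at $t=\tau T$ equals

$$
\int|\phi(q)|^2e^{ij\tau\sin(2R+2q-\pi/4)}dq+o(1).
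$$

The state $\tilde\psi$ has the same Hermite occupations as $\psi_0$. Its Husimi distribution therefore concentrates on the unit circle and has bounded moments of all orders. The Fourier coefficients just computed determine this distribution asymptotically, which proves (15). The Jacobi–Anger expansion gives (16). ∎

This law shows that Theorem 2 is optimal. For the Gaussian, a fraction of the atoms bounded away from zero reaches $|\theta|>\tau-\delta$, for every $\delta>0$. So $T$ cannot be multiplied by any constant larger than one.

The bounds (13) are also optimal. Take $2R-\pi/4\in2\pi\mathbb Z$, and let $|\phi|^2$ be even and concentrated near $q=\pm\pi/4$. Then the limit of $D_j(\tau T)$ is arbitrarily close to $\cos j\tau$.

#### 2. Temporal mean position

The law (15) does not contain $W_0$. Gain and loss act later, through the exponentially small overlap of the cloud with the amplified modes.

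**Theorem 4 (switching time).** *Let $\phi=\pi^{-1/4}e^{-x^2/2}$ and $\gamma>0$, and put $t_*=R^2/4\gamma$. Let $\mathcal M$ be the span of the generalized eigenfunctions with $\mathrm{Im}\,E=\gamma$. There is a constant $K_0$ such that, as $R\to\infty$:*

*(a) Uniformly for $0\le t\le t_*-K_0\ln R$, we have $\|\psi\|\to1$ and $\langle H_0\rangle=(1+o(1))R^2/2$, and $\mu_t$ concentrates on the unit circle.*

*(b) Uniformly for $t\ge t_*+K_0\ln R$, the distance from $\psi/\|\psi\|$ to $\mathcal M$ tends to zero in the norm $\|H_0\,\cdot\,\|$. In particular, $\langle H_0\rangle$ and $\langle x\rangle$ are $O(1)$.*

*Proof.* We use

$$
\frac{x^2}2+\frac{(x-R)^2}2=\frac{R^2}4+\Big(x-\frac R2\Big)^2 .
$$

Lemma 5 then gives $\|\psi^-(0)\|\le R^Ce^{-R^2/4}$. For an eigenfunction $\varphi$ with $\mathrm{Im}\,E=\gamma$, it also gives

$$
(\varphi,\psi_0)=c\,\pi^{1/4}(R/2)^\nu e^{-R^2/4}(1+o(1)),\qquad c\ne0 .
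$$

Since $(\varphi,\psi(t))=e^{-iEt}(\varphi,\psi_0)$, we obtain

$$
\|\psi(t)\|\ge R^{-C}e^{\gamma(t-t_*)},\qquad\|\psi^-(t)\|\le R^C(1+t)^{n_0}e^{\gamma(t-t_*)} .
$$

For large $K_0$, the upper bound is $o(1)$ in the range (a). Then (17) proves (a).

In the range (b), the lower bound exceeds $R^3$ for large $K_0$, while $\|H_0\psi^+\|\le CR^2$. The spectral components of $\psi^-$ outside $\mathcal M$ are at most $R^Ce^{\gamma't-R^2/4}$ for some $\gamma'<\gamma$. Their ratio to $\|\psi\|$ is at most $R^{2C}e^{-(\gamma-\gamma')t_*}$, which tends to zero. ∎

All low modes have the same leading overlap $e^{-R^2/4}$ with the cloud. The fastest-growing ones therefore take over directly, with no intermediate stop. If $\mathcal M$ is one-dimensional, the final mean position is that of a single mode and does not depend on $R$.

The hypothesis $\gamma>0$ holds for every $V_0$ once $|W_0|$ is large. To see this, put $s=3/|W_0|$. The Feynman–Kac formula gives

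$$
\mathrm{Tr}\,e^{-sH}=(2\pi s)^{-1/2}\int\mathbb E\exp\Big(-\int_0^sU(x+\mathsf b_\sigma)\,d\sigma\Big)dx,
$$

where $U=x^2/2+V+iW$ and $\mathsf b$ is a Brownian bridge, of size $\sqrt s$. Substitute $y=\sqrt s\,x$ and let $s\to0$. The rapidly oscillating factor $e^{\mp3i\sin x}$ averages to $J_0(3)$, so $s\,\mathrm{Tr}\,e^{-sH}\to J_0(3)<0$. A real spectrum would give a positive trace. Nonreal eigenvalues come in conjugate pairs, so $\gamma>0$.

## IV. Conclusion

The relaxation reported in [1] obeys a sharp speed limit at large displacement. No fixed interaction spreads the cloud along its orbit faster than $V_0/(\sqrt\pi R^{3/2})$, and the ideal gas attains this speed. Relaxation on this time scale is dephasing on a single energy shell, since thermalization requires a time at least of order $R^2$. In the ideal gas, PT-symmetric gain and loss leave the damping law unchanged. In the broken phase they produce one abrupt switch, at time $R^2/4\gamma+O(\ln R)$.

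Three limitations remain:

- The theorems take $R\to\infty$ at fixed $V_0$. Several simulations in [1] have $V_0$ comparable to $R$, where trapping in individual wells matters, and we do not cover that regime.
- For $g\ne0$ we bound the relaxation time only from below. Interactions may lengthen it considerably [6].
- The long-time dynamics with both $g\ne0$ and $W_0\ne0$ remains open.
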